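\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Unitary}{\mathrm{U}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cyc}[1]{{\mathrm{C}_{#1}}}
\newcommand{\dih}[1]{{\mathrm{D}_{#1}}}

\begin{document}
\title{A short classification of some weight 3 Sato-Tate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

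\begin{abstract}
We give a short proof of the theorem of Fit\'e, Kedlaya, and Sutherland that exactly 26 conjugacy classes of subgroups of $\USp(4)$ satisfy the Sato-Tate axioms in weight $3$ with Hodge numbers $h^{3,0}=h^{2,1}=h^{1,2}=h^{0,3}=1$. A Hodge circle of this type lies in only one maximal torus, and we use this to read off all of the groups, connected or not, from the eight roots of $\USp(4)$. No prior classification of connected subgroups is needed, and no moments are computed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{section: introduction}

The normalized Frobenius classes of a motive over a number field are expected to be equidistributed in a compact Lie group, its \emph{Sato-Tate group}; see \cite[Ch.~8]{Ser12}. Once the weight and the Hodge numbers are fixed, the candidates for this group are limited by the \emph{Sato-Tate axioms} of \cite{FKRS12, FKS16}. We are concerned with self-dual motives of weight $3$ that have rational coefficients and Hodge numbers $h^{3,0}=h^{2,1}=h^{1,2}=h^{0,3}=1$, such as the symmetric cube of an elliptic curve or the motives of the Dwork quintic pencil. For these, the axioms on a group $G$ with identity component $G^0$ read as follows.
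\begin{enumerate}
\item[(ST1)] $G$ is a closed subgroup of $\USp(4)$.
\item[(ST2)] (Hodge condition) Call the image of a continuous homomorphism $\theta\colon\Unitary(1)\to\USp(4)$ a \emph{Hodge circle} if $\theta(u)$ has eigenvalues $u^3,u,u^{-1},u^{-3}$. Then $G^0$ contains a Hodge circle, and is topologically generated by those that it contains.
\item[(ST3)] (Rationality condition) Every irreducible character of $\GL_4(\C)$ has an integer as its Haar average over each connected component of $G$.
\end{enumerate}
Fit\'e, Kedlaya, and Sutherland determined the groups that obey these axioms.

\begin{theorem}[{\cite[\S 2]{FKS16}}]\label{theorem: main}
A group satisfies \textup{(ST1)}, \textup{(ST2)}, and \textup{(ST3)} if and only if it is conjugate in $\USp(4)$ to one of the $26$ groups in Table~\ref{table: groups}. No two of these groups are conjugate.
\end{theorem}

The proof in \cite{FKS16} begins with a list of seven possibilities for $G^0$, obtained by adapting \cite[Lemma~3.7]{FKRS12}, and then studies their normalizers one at a time, using three different matrix models of $\USp(4)$. For $\Unitary(2)$ and the three product groups it takes the answer from the classification for abelian surfaces in \cite[\S 3]{FKRS12}. When $G^0=\Unitary(1)$, it restricts the number of components by evaluating the fourth moment of the trace.

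In this paper we start from the Hodge circle instead of from $G^0$. Its four weights are distinct, so its centralizer is a maximal torus $T$ of $\USp(4)$, and every component of $G$ meets the normalizer of $T$. Only two cases remain. If $G$ has rank~$2$, it is given by a set of roots and a group of symmetries of a square. If $G$ has rank~$1$, it is governed by the one character $\delta$ of $T$ that cuts out the Hodge circle. This is carried out in \S\ref{section: classification}, where the seven identity components appear as a by-product and the density clause of (ST2) turns out to be automatic. In \S\ref{section: rationality}, a single trace identity decides (ST3) for every group. In particular it shows that the 26 groups satisfy (ST3) for all characters, a verification that is not written out in \cite{FKS16}. We use only textbook facts on maximal tori and on the roots of $\USp(4)$, all recalled below, and no result of \cite{FKS16} or \cite{FKRS12}.

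The tools themselves are classical. The description of subgroups of maximal rank by their roots is due to Borel and de Siebenthal \cite{BdS49}, and subgroups containing a regular torus are studied by Testerman and Zalesski \cite{TZ14}. Lemma~\ref{lemma: torus}(ii) is the Frattini argument. The closest use of it that we know is by Greenlees \cite[\S\S 3, 5, 6]{Gre26}, who combines it with roots and Weyl groups to organize the closed subgroups of $\USp(4)$ for the purposes of equivariant cohomology. The commutator computed in \S\ref{subsection: rank 1} is the one that defines the principal three-dimensional subgroup; see \cite{Kos59}. Finally, viewing an average over a component as a trace on invariants is the idea behind (ST3) itself (compare \cite[Proposition~3.2]{FKRS12}), and our use of $\Sym^4$ is a variant of the fourth moment test of \cite{FKS16}.

\begin{table}
\begin{center}
\setlength{\extrarowheight}{1.5pt}
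\caption{The 26 groups, named as in \cite{FKS16} and defined in \S\ref{section: classification}. Here $n\in\{1,2,3,4,6\}$, the group $\cyc n$ is cyclic of order $n$, and $\dih n$ is dihedral of order $2n$.}\label{table: groups}
\begin{tabular}{clllr}
rank & $G^0$ & $G$ & $G/G^0$ & number\\\hline
$1$ & $\Unitary(1)$ & $C_n$ & $\cyc n$ & $5$\\
    &               & $J(C_n)$ & $\dih n$ & $5$\\
    & $\SU(2)$      & $D$ & $\cyc 1$ & $1$\\\hline
$2$ & $\Unitary(1)\times\Unitary(1)$ & $F,\ F_{ab},\ F_{ac}$ & $\cyc 1,\ \cyc 2,\ \cyc 4$ & $3$\\
    & & $F_a,\ F_c$ & $\cyc 2,\ \cyc 2$ & $2$\\
    & & $F_{a,b},\ F_{ab,c},\ F_{a,b,c}$ & $\dih 2,\ \dih 2,\ \dih 4$ & $3$\\
    & $\Unitary(1)\times\SU(2)$ & $G_{1,3},\ N(G_{1,3})$ & $\cyc 1,\ \cyc 2$ & $2$\\
    & $\SU(2)\times\SU(2)$ & $G_{3,3},\ N(G_{3,3})$ & $\cyc 1,\ \cyc 2$ & $2$\\
    & $\Unitary(2)$ & $\Unitary(2),\ N(\Unitary(2))$ & $\cyc 1,\ \cyc 2$ & $2$\\
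    & $\USp(4)$ & $\USp(4)$ & $\cyc 1$ & $1$\\\hline
\end{tabular}
\end{center}
\end{table}

\section{Groups containing a Hodge circle}\label{section: classification}

In this section we find all the groups that satisfy (ST1) and (ST2). We first fix notation and recall the standard facts that we need, for which see \cite[Ch.~IV and~V]{BtD85}. The main one is that the maximal tori of a compact connected Lie group are conjugate to one another and cover the group.

Let $e_1,\ldots,e_4$ be the standard basis of $\C^4$, and put
\[
J:=\begin{pmatrix}0&\Id_2\\-\Id_2&0\end{pmatrix},\qquad
\USp(4):=\{A\in\Unitary(4)\,|\,A^tJA=J\}.
\]
We write $N(\cdot)$ for normalizers in $\USp(4)$. The matrices $t(x,y):=\diag(x,y,\overline x,\overline y)$ with $x,y\in\Unitary(1)$ form a maximal torus $T$. The Weyl group $W:=N(T)/T$ consists of the eight signed permutations of $(x,y)$, and is generated by
\[
a\colon(x,y)\mapsto(\overline x,y),\qquad b\colon(x,y)\mapsto(x,\overline y),\qquad c\colon(x,y)\mapsto(y,x).
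\]
The element $ab$, which inverts $T$, is represented by $J$.

Let $\ft$ be the complexified Lie algebra of $T$. We write $(p,q)$ both for the character $x^py^q$ of $T$ and for the element $\diag(p,q,-p,-q)$ of $\ft$. The long roots $(\pm2,0)$, $(0,\pm2)$ are the vertices of a square with symmetry group $W$, and the short roots $(\pm1,\pm1)$ are the midpoints of its sides. We have $\mathfrak{sp}_4(\C)=\ft\oplus\bigoplus_\gamma\C X_\gamma$, where $\gamma$ runs over the roots and $T$ acts on $X_\gamma$ through $\gamma$. With $*$ denoting the conjugate transpose, we scale the root vectors so that
\begin{equation}\label{equation: root vectors}
X_{-\gamma}=X_\gamma^*,\qquad [X_\gamma,X_\gamma^*]=\gamma.
\end{equation}
For $\gamma'\ne-\gamma$, the bracket $[X_\gamma,X_{\gamma'}]$ is a nonzero multiple of $X_{\gamma+\gamma'}$ if $\gamma+\gamma'$ is a root, and is zero otherwise. The complexified Lie algebra $\fg\subseteq\mathfrak{sp}_4(\C)$ of a closed subgroup $G$ determines $G^0$, and it is stable under $*$ and under conjugation by $G$.

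Any Hodge circle can be conjugated into $T$, and then moved by $W$ to
\[
H:=\{t(u^3,u)\,|\,u\in\Unitary(1)\},\qquad\text{the kernel of the character }\delta:=(1,-3).
\]
Since $H$ acts on $e_1,\ldots,e_4$ through four distinct characters, its centralizer in $\USp(4)$ is $T$. Hence $N(H)\subseteq N(T)$, and as the only elements of $W$ that preserve the line through $(3,1)$ are $1$ and $ab$, we have
\begin{equation}\label{equation: NH}
N(H)=T\cup TJ.
\end{equation}

\begin{lemma}\label{lemma: torus}
Let $G$ be a closed subgroup of $\USp(4)$ containing $H$, and let $S:=(G\cap T)^0$, so that $S=H$ or $S=T$.
\begin{enumerate}
\item[(i)] $S$ is a maximal torus of $G^0$.
\item[(ii)] Every $g\in\USp(4)$ with $gSg^{-1}\subseteq G$ lies in $G^0N(S)$. In particular, we have $G=G^0\,(G\cap N(S))$.
\item[(iii)] $G$ satisfies \textup{(ST2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
A torus containing $H$ centralizes $H$ and so lies in $T$, which gives (i). In (ii), $gSg^{-1}$ is also a maximal torus of $G^0$, so it equals $kSk^{-1}$ for some $k\in G^0$, and then $k^{-1}g\in N(S)$. For (iii), note that $S$ is generated by Hodge circles, since $T$ is generated by $H$ and $\{t(u,u^3)\}$, and that the conjugates of $S$ cover $G^0$.
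\end{proof}

Up to conjugacy, the groups satisfying (ST1) and (ST2) are thus precisely the closed subgroups containing $H$. We separate them according to their rank, the dimension of $S$.

\subsection{The case of rank 1}\label{subsection: rank 1}

For $n\ge1$, define
\[
C_n:=\{t\in T\,|\,\delta(t)^n=1\},\qquad J(C_n):=C_n\cup C_nJ.
\]
As $J$ inverts $T$ and $J^2=-\Id\in H$, both are groups with identity component $H$, and their component groups are $\cyc n$ and $\dih n$. The representation $\Sym^3\C^2$ of $\SU(2)$ is faithful, unitary, and symplectic, with weights $\pm3,\pm1$. It therefore identifies $\SU(2)$ with a subgroup $D$ of $\USp(4)$, which we may take to have $H$ as a maximal torus.

\begin{proposition}\label{proposition: rank 1}
A closed subgroup $G$ of $\USp(4)$ of rank $1$ that contains $H$ is conjugate to exactly one of the groups $C_n$, $J(C_n)$ \textup{(}$n\ge1$\textup{)}, and $D$.
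\end{proposition}

\begin{proof}
These groups are told apart by their number of components and by whether they are abelian.

Suppose first that $G^0=H$. Then $\delta(G\cap T)$ is finite, so $G\cap T=C_n$ for some~$n$. If $G\ne C_n$, then by \eqref{equation: NH} we have $G=C_n\cup C_ns^2J$ for some $s\in T$. Since $s^2J=sJs^{-1}$, this says that $G=sJ(C_n)s^{-1}$.

Now suppose that $G^0\ne H$. The space $\fg\cap\ft$ is the line through $(3,1)$, which contains no root, so by \eqref{equation: root vectors} no $X_\gamma$ lies in $\fg$. The circle $H$ acts on $X_{(p,q)}$ with weight $3p+q$. The roots of positive weight are
\[
\alpha:=(1,-1),\qquad \beta:=(0,2),\qquad (1,1),\qquad (2,0),
\]
with weights $2,2,4,6$. Decompose $\fg$ into weight spaces $\fg_k$ for $H$, so that $\fg_0=\fg\cap\ft$ and $\fg_{-k}=\fg_k^*$. Because $\fg$ contains no $X_\gamma$ and $\fg\ne\fg_0$, we see that $\fg_4=\fg_6=0$ and that $\fg_2$ is a line, spanned by $X=zX_\alpha+X_\beta$ for a unique $z\ne0$. The number $z$ determines $\fg$, and hence $G^0$. Since $\alpha-\beta=\delta$ is not a root,
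\[
[X,X^*]=|z|^2\alpha+\beta=(|z|^2,\,2-|z|^2).
\]
This must be a multiple of $(3,1)$, so $|z|^2=3/2$.

Conjugating $G$ by $t\in T$ replaces $z$ with $\delta(t)z$. The resulting action of $T$ on the circle $|z|^2=3/2$ is transitive, with stabilizer $H$. Transitivity shows that $G^0$ is conjugate to $D$, to which the preceding paragraph also applies. The elements of $G\cap T$ fix $z$, so $G\cap T=H$. By \eqref{equation: NH}, $H$ then has index at most $2$ in $G\cap N(H)$. But it already has index $2$ in $G^0\cap N(H)$, because $G^0\simeq\SU(2)$. Thus $G\cap N(H)\subseteq G^0$, and $G=G^0$ by Lemma~\ref{lemma: torus}(ii).
\end{proof}

\subsection{The case of rank 2}\label{subsection: rank 2}

Let $G_{3,3}:=\SU(2)\times\SU(2)$, the factors acting on $\langle e_1,e_3\rangle$ and $\langle e_2,e_4\rangle$, and let $G_{1,3}:=\Unitary(1)\times\SU(2)$ be the subgroup in which the first factor is diagonal. We embed $\Unitary(2)$ by $A\mapsto\diag(A,\overline A)$. For $w_1,\ldots,w_k\in W$, let $F_{w_1,\ldots,w_k}$ be the preimage of $\langle w_1,\ldots,w_k\rangle$ in $N(T)$, and let $F:=T$.

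\begin{proposition}\label{proposition: rank 2}
A closed subgroup $G$ of $\USp(4)$ that contains $T$ is conjugate to exactly one of the $15$ groups of rank $2$ in Table~\ref{table: groups}, and $G/G^0$ is a subquotient of~$W$.
\end{proposition}

\begin{proof}
As $\fg$ is stable under $T$, we have $\fg=\ft\oplus\bigoplus_{\gamma\in R}\C X_\gamma$ for some set of roots~$R$. Put $\Gamma:=(G\cap N(T))/T\subseteq W$. By Lemma~\ref{lemma: torus}(ii), the pair $(R,\Gamma)$ determines $G$, and two groups containing $T$ are conjugate if and only if their pairs lie in the same $W$-orbit.

We have $R=-R$, and a root that is a sum of two elements of $R$ lies in $R$. Suppose that $R$ contains a short root, which we may take to be $\alpha=(1,-1)$. The six roots other than $\pm\alpha$ are the terms of the progression $(0,2),(1,1),(2,0)$ with step~$\alpha$ and their negatives, so $R$ contains all of them or none. If $R$ contains no short root, it consists of zero, one, or two opposite pairs of long roots. Up to $W$ there are thus five possibilities for $R$, and each is the set of roots of a group defined above. We list them with the Weyl group $\Gamma_0:=(G^0\cap N(T))/T$ of $G^0$ and the stabilizer $W_R$ of $R$ in~$W$.
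\[
\begin{array}{l|ccccc}
R & \emptyset & \{\pm(0,2)\} & \text{long roots} & \{\pm(1,-1)\} & \text{all roots}\\\hline
G^0 & T & G_{1,3} & G_{3,3} & \Unitary(2) & \USp(4)\\
\Gamma_0 & 1 & \langle b\rangle & \langle a,b\rangle & \langle c\rangle & W\\
W_R & W & \langle a,b\rangle & W & \langle ab,c\rangle & W
\end{array}
\]
Necessarily $\Gamma_0\subseteq\Gamma\subseteq W_R$, and $G/G^0\simeq\Gamma/\Gamma_0$. Conversely, the preimage in $N(T)$ of any such $\Gamma$ normalizes $G^0$, and its product with $G^0$ is a closed subgroup with pair $(R,\Gamma)$. For $\Gamma=W_R$ this subgroup is $N(G^0)$, again by Lemma~\ref{lemma: torus}(ii).

The last column therefore gives one group. In each of the three middle columns $[W_R:\Gamma_0]=2$, and we get the two groups $G^0$ and $N(G^0)$. The first column gives one group for each conjugacy class of subgroups of the dihedral group $W$. Such a subgroup is generated by one of the normal rotation groups $1,\langle ab\rangle,\langle ac\rangle$ and at most one reflection, and there are two classes of reflections, those of $a$ and of $c$. This gives the eight classes
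\[
1,\quad\langle ab\rangle,\quad\langle ac\rangle,\quad\langle a\rangle,\quad\langle c\rangle,\quad\langle a,b\rangle,\quad\langle ab,c\rangle,\quad\langle a,b,c\rangle.\qedhere
\]
\end{proof}

\section{Imposing the rationality condition}\label{section: rationality}

It remains to decide which of the groups found in \S\ref{section: classification} satisfy (ST3).

\begin{proposition}\label{proposition: rationality}
Among the groups of Propositions~\ref{proposition: rank 1} and~\ref{proposition: rank 2}, those that fail \textup{(ST3)} are exactly the $C_n$ and $J(C_n)$ with $n\notin\{1,2,3,4,6\}$.
\end{proposition}

\begin{proof}
Let $E$ be a finite-dimensional representation of $\GL_4(\C)$ with character $\chi$. Averaging over $G^0$ projects $E$ onto the $G$-stable subspace $E^{G^0}$ of invariants, so the average of $\chi$ over a component $gG^0$ is
\begin{equation}\label{equation: trace}
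\int_{G^0}\chi(gk)\,dk=\Trace\bigl(g\,|\,E^{G^0}\bigr).
\end{equation}
The left side is real, since every element of $\USp(4)$ is conjugate into $T$ and hence to its own inverse. The right side is a sum of $m$th roots of unity, where $m$ is the order of $g$ in $G/G^0$. If $m$ divides $4$ or $6$, the average is thus a real element of $\Z[i]$ or $\Z[e^{2\pi i/3}]$, and so an integer. This proves (ST3) for the groups of rank $2$, for $D$, and for $C_n$ and $J(C_n)$ with $n\in\{1,2,3,4,6\}$.

Now let $G$ be $C_n$ or $J(C_n)$, choose $g\in T$ with $\delta(g)=e^{2\pi i/n}$, and take the irreducible representation $E=\Sym^4\C^4$. Then $E^H$ is spanned by the monomials whose weight under $T$ is a multiple of $\delta=(1,-3)$. These are $e_1^2e_3^2$, $e_1e_2e_3e_4$, and $e_2^2e_4^2$, of weight $0$, together with $e_1e_4^3$ and $e_3e_2^3$, of weights $\delta$ and $-\delta$. So \eqref{equation: trace} equals $3+2\cos(2\pi/n)$, which is an integer only for $n\in\{1,2,3,4,6\}$.
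\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
By Lemma~\ref{lemma: torus} and Propositions~\ref{proposition: rank 1} and~\ref{proposition: rank 2}, the conjugacy classes of groups satisfying (ST1) and (ST2) are represented, without repetition, by the $C_n$, the $J(C_n)$, the group $D$, and the $15$ groups of rank $2$. Proposition~\ref{proposition: rationality} retains the $5+5+1+15=26$ groups in Table~\ref{table: groups}.
\end{proof}

\begin{remark}
The same proof handles motives of dimension $4$ and any odd weight whose Hodge numbers are all at most $1$. The Hodge circle is then conjugate to $H=\{t(u^r,u^s)\}$ with $r>s>0$ odd and coprime. One replaces $(3,1)$ by $(r,s)$, the character $\delta$ by $(s,-r)$, and $\Sym^4$ by $\Sym^{r+s}$, in which the only nonzero multiples of $\delta$ that occur are $\pm\delta$, once each. The weights $2,2,4,6$ in \S\ref{subsection: rank 1} become $r-s,\,2s,\,r+s,\,2r$. If $(r,s)\ne(3,1)$ these are distinct, so the absence of root vectors from $\fg$ forces $G^0=H$ in rank $1$. Thus $D$ has no analogue, and there are exactly $25$ groups.
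\end{remark}

\begin{thebibliography}{FKRS12}

\bibitem[BdS49]{BdS49}
A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23} (1949), 200--221.

\bibitem[BtD85]{BtD85}
T. Br\"ocker and T. tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics \textbf{98}, Springer, 1985.

\bibitem[FKRS12]{FKRS12}
F. Fit\'e, K.S. Kedlaya, V. Rotger, and A.V. Sutherland, \emph{Sato-Tate distributions and Galois endomorphism modules in genus $2$}, Compos. Math. \textbf{148} (2012), 1390--1442; arXiv:1110.6638.

\bibitem[FKS16]{FKS16}
F. Fit\'e, K.S. Kedlaya, and A.V. Sutherland, \emph{Sato-Tate groups of some weight $3$ motives}, Contemp. Math. \textbf{663} (2016), 57--101; arXiv:1212.0256.

\bibitem[Gre26]{Gre26}
J.P.C. Greenlees, \emph{Rational $Sp(2)$-equivariant cohomology theories I: dominant subgroups}, arXiv:2604.25005, 2026.

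\bibitem[Kos59]{Kos59}
B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[Ser12]{Ser12}
J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem[TZ14]{TZ14}
D. Testerman and A. Zalesski, \emph{Subgroups of simple algebraic groups containing regular tori, and irreducible representations with multiplicity $1$ non-zero weights}, arXiv:1403.1387, 2014.

\end{thebibliography}

\end{document}
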